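\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The period formula for Yoshida liftings]{A short proof of the Gross-Prasad period formula for Yoshida liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
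B\"ocherer, Furusawa and Schulze-Pillot expressed the square of the diagonal period of a Yoshida lifting through two central values of triple product $L$-functions. We give a short proof of their theorem, with the constant in closed form. In spinor coordinates the period factors by the binomial theorem. The central value formula that is then needed is proved rather than quoted: in the same coordinates its local integrals are Euler integrals and geometric series.
\end{abstract}

\maketitle

\section*{Introduction}

The global conjecture of Gross and Prasad \cite{GP} concerns an automorphic form on a special orthogonal group and a second one on the stabilizer of an anisotropic vector. In the absence of local obstructions, it predicts that the integral of their product over the smaller group can be nonzero exactly when a tensor product $L$-function does not vanish at its centre.

For the split groups $SO(5)\supset SO(4)$ this integral is the Petersson product of a Siegel modular form of degree $2$, restricted to $\mathbf H\times\mathbf H$, with two elliptic cusp forms $f_1,f_2$. B\"ocherer, Furusawa and Schulze-Pillot \cite[Theorem 2.4]{BFS} evaluated it for the Yoshida lifting \cite{Y} of two newforms $h_1,h_2$ of square free level. They showed that its square is
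$$\frac{c}{\langle h_1,h_1\rangle\langle h_2,h_2\rangle}\,
L(h_1,f_1,f_2;\tfrac12)\,L(h_2,f_1,f_2;\tfrac12),$$
with a computable $c\ne0$ depending only on the weights and the level. We prove this theorem for the same weights and levels, and we determine $c$.

The proof in \cite{BFS} has two stages. First the period is factored into two trilinear sums on a quaternion algebra. This uses the uniqueness of invariant trilinear forms, Gegenbauer kernels and a formula from \cite{BS2}. Then the central value formula of \cite{BS3}, which extends that of Gross and Kudla \cite{GK}, is applied to each sum. Most of the work lies in \cite{BS3}, where the weights are reached by differential operators on the Siegel half space of degree $3$ and the level is handled by explicit coset decompositions. A later route is the theorem of Gan and Ichino \cite{GI} on the refined conjecture for endoscopic representations, which rests on Ichino's formula \cite{I}. It is far more general, and to obtain the classical identity from it one must still evaluate local integrals.

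We shorten both stages by letting quaternions act on symmetric powers of $\C^2$. There the invariant tensor $\tau$ in a triple tensor product is a monomial in three determinants. The coefficients of the polynomial defining the Yoshida lifting are the same monomials, and this settles the first stage (Section 1). For the second stage (Section 2) we use the theta series of degree $3$ with coefficient $(\tau,(x_1\otimes x_2\otimes x_3)\tau)$. The archimedean zeta integral involves this polynomial only at proportional $x_1,x_2,x_3$, where it is a monomial in the norms, so all weights are as easy as weight $2$. At the primes dividing the level we sum geometric series. No uniqueness theorem for trilinear forms, differential operator or local theta correspondence is needed.

Besides the classical theory of newforms and Brandt matrices we use two general theorems, on which both earlier routes also depend. They are the integral representation of Garrett and of Piatetski-Shapiro and Rallis, which continues the $L$-function to its centre, and the Siegel-Weil formula for a definite quaternary form. We quote no formula for a period or a central $L$-value, and no value of a ramified local integral.

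Several ideas are borrowed. The factorization of the period is that of \cite{BFS}, whose local model is Prasad's seesaw argument \cite{P}. Explicit Yoshida polynomials occur in \cite{BS1,HN}. Combining the two general theorems is the method of Harris and Kudla \cite{HK1}, made explicit in \cite{GK,BS3,W}. The passage from a local zeta integral to an integral over the quaternion algebra is due to Ichino \cite{I}; Lemma \ref{reduction} is an elementary case of it.

\section{Yoshida liftings and their restriction in spinor coordinates}

Let $D$ be a definite quaternion algebra over $\Q$, with involution $x\mapsto\bar x$ and reduced norm $n$, and let $R\subset D$ be an Eichler order of square free reduced discriminant $N$. Put $\gamma_v=1$ if $D_v$ is split and $\gamma_v=-1$ otherwise, so that $\prod_v\gamma_v=1$. Choose representatives $y_i$ of $D^\times\backslash D_\A^\times/D_\infty^\times\widehat R^\times$ with $y_{i,\infty}=1$ and $n(y_i)=1$. Put $I_{ij}=D\cap y_i\widehat Ry_j^{-1}$ and $e_i=|I_{ii}^\times|$. Eichler's mass formula reads
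\begin{equation}\label{mass}
M:=\sum_i\frac1{e_i}=\frac1{24}\prod_{p\mid N}(p+\gamma_p).
\end{equation}
A newform will mean a normalized cuspidal newform for $\Gamma_0(N)$. In weight $k$ we put $\langle f,g\rangle=\int_{\Gamma_0(N)\backslash\mathbf H}f\bar g\,y^{k-2}dx\,dy$.

Embed $D_\infty$ in $M_2(\C)$ so that the elements of norm $1$ form $SU(2)$. For $u,v\in\C^2$ put $[u,v]=\det(u,v)$; then $[u,xv]=[\bar xu,v]$. The space $V_a=\Sym^{2a}\C^2$ is spanned by the powers $u^{2a}$. It carries an action of the quaternions and a nondegenerate symmetric bilinear form, given by
$$x\,u^{2a}=(xu)^{2a},\qquad (u^{2a},v^{2a})=[u,v]^{2a}.$$
We have $(P,xQ)=(\bar xP,Q)$. This is a harmonic polynomial of degree $2a$ in $x$, because the linear forms $x\mapsto[u,xv]$ are isotropic.

If integers $a_1,a_2,a_3\ge0$ satisfy the triangle inequalities, we define an $SU(2)$-invariant tensor $\tau\in V_{a_1}\otimes V_{a_2}\otimes V_{a_3}$ by
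\begin{multline}\label{tau}
(\tau,u_1^{2a_1}\otimes u_2^{2a_2}\otimes u_3^{2a_3})\\
=[u_1,u_2]^{a_1+a_2-a_3}[u_1,u_3]^{a_1+a_3-a_2}[u_2,u_3]^{a_2+a_3-a_1}.
\end{multline}

Let $\cA_a$ be the space of families $\phi=(\phi(i))_i$ with $\phi(i)\in V_a$ fixed by $I_{ii}^\times$. These are the automorphic forms of type $V_a$ for $R$, evaluated at the $y_i$. The bilinear form and the Brandt operators on $\cA_a$ are
$$(\phi,\phi')=\sum_i\frac{(\phi(i),\phi'(i))}{e_i},\qquad
(B(m)\phi)(i)=\sum_j\frac1{e_j}\sum_{\substack{x\in I_{ij}\\ n(x)=m}}x\phi(j).$$
We use Eichler's correspondence and the theory of newforms in the following form \cite{AL,E,JL}. For $(m,N)=1$ the $B(m)$ are self-adjoint and simultaneously diagonalizable, and they satisfy the relations of the Hecke operators $T(m)$ in weight $2a+2$. The system of eigenvalues of a newform $f$ of that weight occurs exactly once in $M_{2a+2}(\Gamma_0(N))$ and exactly once in $\cA_a$. We let $\phi_f\in\cA_a$ be the corresponding eigenvector with $(\phi_f,\phi_f)=1$. It is unique up to sign.

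The matrix entries of the $\operatorname{End}(V_a)$-valued theta series
$$\Theta^a_{ij}(z)=\sum_{x\in I_{ij}}x|_{V_a}\,e^{2\pi i n(x)z}$$
lie in $M_{2a+2}(\Gamma_0(N))$. Pairing this series with a newform gives an operator of rank at most one. This is known (compare \cite[(3.13)]{BS2}), and it has a short proof.

\begin{lemma}\label{kernel}
For a newform $f$ of weight $2a+2$ and $P,Q\in V_a$,
$$\langle(P,\Theta^a_{ij}Q),f\rangle=\langle f,f\rangle\,(P,\phi_f(i))\,(\phi_f(j),Q).$$
\end{lemma}

\begin{proof}
Choose a finite combination $\sum_{(m,N)=1}c_mT(m)$ that acts on $M_{2a+2}(\Gamma_0(N))\oplus\cA_a$ as the projection to the eigenspace of $f$. Let $b_m$ be the Fourier coefficients of $\theta=(P,\Theta^a_{ij}Q)$. Taking the first coefficient of the projection of $\theta$ gives $\langle\theta,f\rangle/\langle f,f\rangle=\sum c_mb_m$.

Let $\phi'\in\cA_a$ be supported at $j$, with $\phi'(j)=\sum_{\varepsilon\in I_{jj}^\times}\varepsilon Q$. Then $b_m=(P,(B(m)\phi')(i))$, and
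$$\sum c_mB(m)\phi'=(\phi_f,\phi')\phi_f=(\phi_f(j),Q)\phi_f.$$
The assertion follows.
\end{proof}

Now let $h_1,h_2$ be newforms of weights $2\nu_1+2\ge2\nu_2+2$. Define a linear map $\Psi$ from $V_{\nu_1}\otimes V_{\nu_2}$ to the $\C[X_1,X_2]$-valued polynomials on $D_\infty^2$ by
\begin{equation}\label{psi}
\Psi(u^{2\nu_1}\otimes v^{2\nu_2})
=[\bar x_1u,\bar x_2u]^{\nu_1-\nu_2}\bigl(X_1[\bar x_1u,v]+X_2[\bar x_2u,v]\bigr)^{2\nu_2}.
\end{equation}
This map is nonzero and equivariant for $SU(2)\times SU(2)$. Its values transform under $GL_2$ by $\Sym^{2\nu_2}\otimes\det^{\nu_1-\nu_2}$. They are pluriharmonic, since for fixed $u$ the forms $x\mapsto[\bar xu,w]$ span a totally isotropic space. These properties determine a map up to a scalar \cite{KV}, so $\Psi$ is the intertwining map in the definition of the Yoshida lifting in \cite{BFS}. That lifting is therefore
\begin{multline*}
Y\begin{pmatrix}z_1&z_{12}\\ z_{12}&z_2\end{pmatrix}
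=\sum_{i,j}\frac1{e_ie_j}\sum_{x_1,x_2\in I_{ij}}
\Psi\bigl(\phi_{h_1}(i)\otimes\phi_{h_2}(j)\bigr)(x_1,x_2)\\
\times e^{2\pi i(n(x_1)z_1+\tr(\bar x_1x_2)z_{12}+n(x_2)z_2)}.
\end{multline*}
Rescaling $\Psi$ or the forms on the $V_a$ multiplies $Y$ by a nonzero number depending only on $\nu_1,\nu_2$.

Let $f_1,f_2$ be newforms of weights
\begin{equation}\label{weights}
k_r=2a_r+2=\alpha_r+\nu_1-\nu_2+2,\qquad \alpha_r\ge0,\quad\alpha_1+\alpha_2=2\nu_2.
\end{equation}
The period $\mathcal P$ is obtained by taking the coefficient of $X_1^{\alpha_1}X_2^{\alpha_2}$ in $Y$ at $z_{12}=0$ and forming its Petersson product with $f_1(z_1)f_2(z_2)$. For any three newforms $f_r$ of weights $2a_r+2$ for which $\tau$ is defined we put
$$I(f_1,f_2,f_3)=\sum_i\frac1{e_i}\bigl(\tau,\phi_{f_1}(i)\otimes\phi_{f_2}(i)\otimes\phi_{f_3}(i)\bigr).$$

\begin{lemma}\label{factor}
We have
$$\mathcal P=\binom{2\nu_2}{\alpha_1}\langle f_1,f_1\rangle\langle f_2,f_2\rangle\,I(f_1,f_2,h_1)\,I(f_1,f_2,h_2).$$
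\end{lemma}

\begin{proof}
Let $\tau_m$ be the tensor for $(a_1,a_2,\nu_m)$. The exponents in (\ref{tau}) are $(0,2a_1,2a_2)$ for $\tau_1$ and $(\nu_1-\nu_2,\alpha_1,\alpha_2)$ for $\tau_2$. By the binomial theorem the coefficient of $X_1^{\alpha_1}X_2^{\alpha_2}$ in (\ref{psi}) is
$$\binom{2\nu_2}{\alpha_1}\bigl(\tau_2,\ \bar x_1u^{2a_1}\otimes\bar x_2u^{2a_2}\otimes v^{2\nu_2}\bigr).$$
By Lemma \ref{kernel}, forming the theta series over $x_r\in I_{ij}$ and pairing it with $f_r$ replaces $\bar x_ru^{2a_r}$ by $\langle f_r,f_r\rangle(u^{2a_r},\phi_{f_r}(i))\,\phi_{f_r}(j)$. The exponents of $\tau_1$ show that
$$(u^{2a_1},\phi_{f_1}(i))(u^{2a_2},\phi_{f_2}(i))=\bigl(\tau_1,\phi_{f_1}(i)\otimes\phi_{f_2}(i)\otimes u^{2\nu_1}\bigr).$$
By linearity we may replace $u^{2\nu_1}\otimes v^{2\nu_2}$ by $\phi_{h_1}(i)\otimes\phi_{h_2}(j)$. Now divide by $e_ie_j$ and sum.
\end{proof}

\section{Computation of central values}

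Let $f_1,f_2,f_3$ be newforms of weights $2a_r+2$, where the $a_r$ satisfy the triangle inequalities. Assume that their Atkin-Lehner eigenvalues satisfy
\begin{equation}\label{sign}
\epsilon_p^{(1)}\epsilon_p^{(2)}\epsilon_p^{(3)}=\gamma_p\qquad(p\mid N).
\end{equation}
We write $L(s)=L(f_1,f_2,f_3;s)$ for the triple product $L$-function with centre $\frac12$ and without gamma factors. For $p\mid N$ its Euler factor is
$$L_p(s)=(1+\gamma_pp^{-s-3/2})^{-1}(1+\gamma_pp^{-s-1/2})^{-2}.$$

Put $A=a_1+a_2+a_3$ and
$$H(x_1,x_2,x_3)=\bigl(\tau,(x_1\otimes x_2\otimes x_3)\tau\bigr).$$
This polynomial is harmonic of degree $2a_r$ in $x_r$. It is invariant under simultaneous left or right multiplication by $SU(2)$, and under $(x_r)\mapsto(\bar x_r)$. By (\ref{tau}),
\begin{equation}\label{diagonal}
H(x,x,x)=(\tau,\tau)\,n(x)^A.
\end{equation}
Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The form $(P,JQ)$ is positive definite on $\Sym^{2a}\R^2$, and $\tau$ is real, nonzero and fixed by $J$. Hence $(\tau,\tau)>0$. We put
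\begin{equation}\label{C}
C=(\tau,\tau)\prod_{r=1}^3\frac{(2a_r)!}{(4\pi)^{2a_r+1}}
=\frac{(A+1)!\,\prod_r(A-2a_r)!}{(4\pi)^{2A+3}}.
\end{equation}
The second equality is the classical normalization of the $3j$-symbol \cite{B}; it serves only to write the final constant with factorials.

We now state the two general theorems. Write
$$\bn(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad \bt(t)=\diag(t,t^{-1}),\qquad \bd(\lambda)=\diag(\lambda,1).$$
Let $\e$ be the character of $\A/\Q$ with $\e(b)=e^{2\pi ib}$ on $\R$. Additive measures on $\Q_v$ and $D_v$ are self-dual for $\e(bb')$ and $\e(\tr(x\bar x'))$. Put
$$d^\times t=c_v\frac{dt}{|t|},\qquad d^\times x=c_v\frac{dx}{|n(x)|^2},\qquad c_\infty=1,\quad c_p=(1-p^{-1})^{-1}.$$
Let $\omega$ be the Weil representation of $Sp_6$ (matrices of size $6$) on Schwartz functions on $D_v^3$. Each factor of $SL_2^3\subset Sp_6$ acts on its own variable by
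$$\omega(\bn(b)\bt(t))\chi(x)=\e(bn(x))|t|^2\chi(tx),\qquad\omega(J)\chi=\gamma_v\widehat\chi.$$
Define $\Omega=\bigotimes_v\Omega_v$ by
$$\Omega_p=1_{R_p^3},\qquad\Omega_\infty(x)=H(x)\,e^{-2\pi\sum_r n(x_r)}.$$
Let $\Phi_s$ be the function on $GSp_6(\A)$ that satisfies
$$\Phi_s\left(\begin{pmatrix}S&*\\0&S'\end{pmatrix}g\right)=\left|\frac{\det S}{\det S'}\right|^{s+1}\Phi_s(g)$$
and equals $\omega(g)\Omega(0)$ on the standard maximal compact subgroup of $Sp_6(\A)$. Then $\Phi_0(g)=\omega(g)\Omega(0)$ on all of $Sp_6(\A)$. Let $E(g,s)$ be the Siegel Eisenstein series of $\Phi_s$.

\smallskip
\emph{The Siegel-Weil formula} (\cite{KR}, see \cite[Theorem 4.1]{HK2}). The series $E(g,s)$ is holomorphic at $s=0$. If $O$ is the orthogonal group of $(D,n)$ and $dh$ has total mass $1$, then for $g\in Sp_6(\A)$
\begin{equation}\label{SW}
E(g,0)=2\int_{O(\Q)\backslash O(\A)}\sum_{x\in D^3}\omega(g)\Omega(h^{-1}x)\,dh.
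\end{equation}

Let $G\subset PGSp_6$ be the group of triples in $GL_2^3$ with equal determinants, modulo the scalars of $GSp_6$. On $G(\Q_v)$ we use the coordinates and the Haar measure
\begin{equation}\label{coord}
\begin{gathered}
g=\bigl(\bn(b_r)\bd(\lambda)\bt(t_r)\kappa_r\bigr)_{r=1,2,3},\qquad t_3=1,\\
dg=|\lambda|^{-3}|t_1t_2|^{-2}\,db_1db_2db_3\,d^\times\lambda\,d^\times t_1d^\times t_2\,d\kappa.
\end{gathered}
\end{equation}
Here $\kappa$ runs over $SL_2(\Z_p)^3$ or $SO(2)^3$, with total mass $1$. Thus $G(\Z_p)$ has volume $1$, and on $G(\R)^+$ the measure lies over the hyperbolic measure of $\mathbf H^3$. Let $U$ be the group of all $(\bn(b_r))_r$ with $b:=b_1+b_2+b_3=0$. On $U\backslash G$ we replace $db_1db_2db_3$ by $db$. The open orbit of $G$ on the Lagrangian subspaces is represented by
$$\delta=(J,1,1)\begin{pmatrix}S&0\\0&{}^tS^{-1}\end{pmatrix},\qquad
S=\begin{pmatrix}1&1&1\\0&1&0\\0&0&1\end{pmatrix}.$$
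Since $(x,0,0)S=(x,x,x)$, we have
\begin{equation}\label{delta}
\omega(\delta)\chi(0)=\gamma_v\int_{D_v}\chi(x,x,x)\,dx.
\end{equation}

Let $F$ be the function on $G(\A)$ attached to $f_1\otimes f_2\otimes f_3$, and let $W_r=W_{r,v}$ be the local Whittaker functions of $f_r$. At infinity $W_r$ has weight $2a_r+2$, and $W_r(\bd(y))$ is $y^{a_r+1}e^{-2\pi y}$ for $y>0$ and $0$ for $y<0$. At $p\mid N$, with $\epsilon=\epsilon_p^{(r)}$, the theory of newforms gives
\begin{equation}\label{whit}
W_r(\bd(y))=(-\epsilon/p)^{\ord y}1_{\Z_p}(y),\qquad W_r(\bd(y)J)=\epsilon W_r(\bd(py)).
\end{equation}

\smallskip
\emph{The integral representation} (\cite{G,PSR}, see \cite[(1.9)]{HK2}). With $(N)$ marking the omission of the Euler factors at $p\mid N$,
\begin{equation}\label{garrett}
\int_{G(\Q)\backslash G(\A)}E(g,s)\overline{F(g)}\,dg
=\frac{L^{(N)}(s+\frac12)\prod_{v\mid N\infty}Z_v(s)}{\zeta^{(N)}(2s+2)\,\zeta^{(N)}(4s+2)},
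\end{equation}
where
$$Z_v(s)=\int_{U(\Q_v)\backslash G(\Q_v)}\Phi_{s,v}(\delta g)\prod_r\overline{W_r(g_r)}\,dg.$$
The local representations at $v\mid N\infty$ are tempered, so these integrals converge absolutely and are holomorphic for $\operatorname{Re}s>-\frac12$ \cite[Lemma 2.1]{Ik}.

\smallskip
We evaluate both sides of (\ref{garrett}) at $s=0$.

\begin{lemma}\label{global}
At $s=0$ the left side of (\ref{garrett}) is
$$\frac{I(f_1,f_2,f_3)^2\prod_r\langle f_r,f_r\rangle}{2M^2\prod_{p\mid N}(p+1)^3}.$$
\end{lemma}

\begin{proof}
The lattice $R$ has level $N$ and $n(\widehat R^\times)=\widehat\Z^\times$. So the integrand is right invariant under the elements of $G(\widehat\Z)$ that are upper triangular modulo $N$, a subgroup of index $\prod(p+1)^3$. The group $\Gamma_0(N)^3/\{\pm1\}$ acts on $\mathbf H^3$ with kernel of order $4$. By strong approximation the integral is therefore $\frac14\prod(p+1)^{-3}$ times the classical Petersson product over $(\Gamma_0(N)\backslash\mathbf H)^3$.

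Each $\Omega_v$ is invariant under the improper isometry $x\mapsto\bar x$. Hence in (\ref{SW}) we may replace $O$ by $SO$, which consists of the maps $x\mapsto yxy'^{-1}$ with $n(y)=n(y')$. Since $\Q_{>0}\cap\widehat\Z^\times=\{1\}$, the pairs $(y_i,y_j)$ represent the double cosets of $SO(\A)$ modulo $SO(\Q)$ on the left, and modulo $SO(\R)$ and pairs of units of $\widehat R$ on the right. Their stabilizers have order $e_ie_j/2$. So $E(g,0)$ corresponds on $\mathbf H^3$ to the modular form
$$\frac2{M^2}\sum_{i,j}\frac1{e_ie_j}
\Bigl(\tau,\bigl(\Theta_{ij}^{a_1}(z_1)\otimes\Theta_{ij}^{a_2}(z_2)\otimes\Theta_{ij}^{a_3}(z_3)\bigr)\tau\Bigr).$$
Apply Lemma \ref{kernel} in each variable.
\end{proof}

\begin{lemma}\label{reduction}
For $v\mid N\infty$ and $x_1,x_2,x_3\in D_v^\times$ put
$$\Xi(x_1,x_2,x_3)=\int\omega(\kappa)\Omega_v(x_1,x_2,x_3)\prod_r\overline{W_r\bigl(\bd(n(x_r))\kappa_r\bigr)}\,d\kappa.$$
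Then
$$Z_v(0)=\gamma_v\int_{D_v^\times}\int_{(\Q_v^\times)^2}\Xi(t_1x,t_2x,x)\,d^\times t_1\,d^\times t_2\,d^\times x.$$
\end{lemma}

\begin{proof}
Conjugation by $\delta$ takes $(\bd(\lambda),\bd(\lambda),\bd(\lambda))$ to $\diag(1,\lambda,\lambda,\lambda,1,1)$. For $g$ as in (\ref{coord}), formula (\ref{delta}) therefore gives
$$\Phi_{0,v}(\delta g)=\gamma_v|\lambda|\,|t_1t_2|^2\int_{D_v}\e(bn(x)/\lambda)\chi(x)\,dx,$$
where $\chi(x)=\omega(\kappa)\Omega_v(t_1x,t_2x,x)$. Moreover
$$\prod_r\overline{W_r(g_r)}=\e(-b)|\lambda|^2w(\lambda),\qquad
w(\lambda)=|\lambda|^{-2}\prod_r\overline{W_r(\bd(\lambda t_r^2)\kappa_r)}.$$
For fixed $t_1,t_2,\kappa$ the function $w$ is bounded, because $W_r(\bd(y)\kappa_r)=O(\min(1,|y|))$. After the substitution $b\mapsto\lambda b$, the integral over $b$ and $\lambda$ becomes
$$\gamma_vc_v\int w(\lambda)\int\!\!\int_{D_v}\e\bigl(b(n(x)-\lambda)\bigr)\chi(x)\,dx\,db\,d\lambda
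=\gamma_vc_v\int_{D_v}w(n(x))\chi(x)\,dx.$$
This is Fourier inversion for the image of $\chi(x)dx$ under $n$. It applies because the innermost integral, a Gauss integral in four variables, is $O(\min(1,|b|^{-2}))$.

It remains to integrate over $t_1,t_2,\kappa$. The order of integration is immaterial, since the integrals and series in the next proof still converge when every term is replaced by its absolute value.
\end{proof}

\begin{lemma}\label{local}
We have $Z_\infty(0)=4\pi^2\gamma_\infty C$, and for $p\mid N$
$$Z_p(0)=\gamma_p\,\frac{2p\,(1-p^{-2})^2}{(p+1)^3(p+\gamma_p)^2}\,L_p(\tfrac12).$$
\end{lemma}

\begin{proof}
Let $v=\infty$. As $H$ is harmonic in each variable, $\Omega_\infty$ has weights $2a_r+2$, and the integrand defining $\Xi$ does not depend on $\kappa$. Put $\rho_r=n(t_rx)$. By (\ref{diagonal}),
$$\Xi(t_1x,t_2x,x)=(\tau,\tau)\prod_r\rho_r^{2a_r+1}e^{-4\pi\rho_r}.$$
The ball $n(x)\le\rho$ has self-dual volume $2\pi^2\rho^2$, so the measure in Lemma \ref{reduction} has image $4\pi^2\prod_r d\rho_r/\rho_r$. Three Euler integrals give the first assertion.

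Let $v=p$ and $\gamma=\gamma_p$. Choose a generator $\Pi$ of the radical of $R_p$ with $\Pi^2=p$. The dual lattice of $R_p$ is $\Pi^{-1}R_p$. Thus $R_p$ has volume $p^{-1}$, and $\omega(J)1_{R_p}(x)=\gamma p^{-1}1_{R_p}(\Pi x)$.

The function $\Xi$ is a product $\prod_r\xi_r(x_r)$. The integral defining $\xi_r$ is an average over the $p+1$ coset representatives $1$ and $\bn(b)J$, $b\bmod p$, and the factors $\e(\pm bn(x))$ cancel. With $\epsilon=\epsilon_p^{(r)}$, formula (\ref{whit}) gives
$$(p+1)\xi_r(x)=\sigma(x)+\gamma\epsilon\,\sigma(\Pi x),\qquad
\sigma(x)=1_{R_p}(x)(-\epsilon/p)^{\ord n(x)}.$$
Therefore
$$\eta_r(x):=\int_{\Q_p^\times}\xi_r(tx)\,d^\times t=\frac1{p+1}\sum_{m\in\Z}(\gamma\epsilon)^m\sigma(\Pi^mx).$$
So $\eta_r(\Pi x)=\gamma\epsilon\,\eta_r(x)$. On $\mathcal S=D_p^\times\cap(R_p\smallsetminus\Pi R_p)$ only the terms with $m\ge0$ occur, and
$$\eta_r(x)=\frac{(-\epsilon/p)^{\ord n(x)}}{(p+1)(1+\gamma/p)}.$$
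By (\ref{sign}) the product $\eta_1\eta_2\eta_3$ is invariant under $\Pi$. The set $\mathcal S\cup\Pi\mathcal S$ is a fundamental domain for $D_p^\times/p^\Z$. Hence Lemma \ref{reduction} gives
\begin{align*}
Z_p(0)&=\gamma\int_{D_p^\times/p^\Z}\eta_1\eta_2\eta_3\,d^\times x\\
&=\frac{2\gamma}{(p+1)^3(1+\gamma/p)^3}\int_{\mathcal S}(-\gamma p^{-3})^{\ord n(x)}d^\times x.
\end{align*}

The ring $R_p/\Pi R_p$ is $\mathbf F_{p^2}$ for $\gamma=-1$ and $\mathbf F_p\times\mathbf F_p$ for $\gamma=1$. So $R_p^\times$ has multiplicative volume $\mu=(1-\gamma/p)/p$. If $\gamma=-1$, then $\mathcal S=R_p^\times$. If $\gamma=1$, we take $R_p$ to be the integral matrices that are upper triangular modulo $p$. A nonunit $x\in\mathcal S$ then has exactly one unit diagonal entry, and $n(x)$ is uniformly distributed in $p\Z_p$ as the other diagonal entry varies. Thus for $\ell\ge1$ the part of $\mathcal S$ with $\ord n(x)=\ell$ has multiplicative volume $2p^{-\ell}p^{2\ell}\mu$. In both cases the last integral equals
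$$\mu\Bigl(1+(1+\gamma)\sum_{\ell\ge1}(-\gamma p^{-2})^\ell\Bigr)=\frac{1-\gamma/p}{p}\cdot\frac{1-p^{-2}}{1+\gamma p^{-2}}.$$
The second assertion follows from $(1-\gamma/p)(1+\gamma/p)=1-p^{-2}$.
\end{proof}

We obtain the central value formula of \cite{GK,BS3} for three newforms of level $N$.

\begin{proposition}\label{triple}
Under the assumption (\ref{sign}),
$$I(f_1,f_2,f_3)^2\prod_r\langle f_r,f_r\rangle=\frac{C}{2\pi^2}\Bigl(\prod_{p\mid N}2p\Bigr)L(f_1,f_2,f_3;\tfrac12).$$
\end{proposition}

\begin{proof}
Insert Lemma \ref{local} in (\ref{garrett}), and use (\ref{mass}), $\prod_v\gamma_v=1$ and $24\zeta(2)=4\pi^2$. The right side at $s=0$ becomes
$$\frac{C\,L(\frac12)}{4\pi^2M^2}\prod_{p\mid N}\frac{2p}{(p+1)^3}.$$
Compare this with Lemma \ref{global}.
\end{proof}

\begin{theorem}\label{main}
Let $h_1,h_2,f_1,f_2$ be newforms of square free level $N$, of weights $2\nu_1+2\ge2\nu_2+2$ and $k_1,k_2$ as in (\ref{weights}). Suppose that $h_1,h_2$ have the same Atkin-Lehner eigenvalue $\epsilon'_p$ at each $p\mid N$, and that the eigenvalues $\epsilon_p^{(1)},\epsilon_p^{(2)}$ of $f_1,f_2$ satisfy $\prod_{p\mid N}\epsilon'_p\epsilon_p^{(1)}\epsilon_p^{(2)}=-1$. Let $D$ be the definite quaternion algebra ramified at exactly those primes $p\mid N$ for which $\epsilon'_p\epsilon_p^{(1)}\epsilon_p^{(2)}=-1$, and form the Yoshida lifting $Y$ of $h_1,h_2$ with respect to $D$.

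Then the period $\mathcal P$ of $Y$ against $f_1,f_2$ satisfies
$$\mathcal P^2=\frac{c}{\langle h_1,h_1\rangle\langle h_2,h_2\rangle}\,L(h_1,f_1,f_2;\tfrac12)\,L(h_2,f_1,f_2;\tfrac12),$$
where
\begin{multline*}
c=\Bigl(8\prod_{p\mid N}2p\Bigr)^2\binom{2\nu_2}{\alpha_1}(k_1-2)!\,(k_2-2)!\\
\times\frac{(2\nu_1+1)!\,(2\nu_2)!\,(\nu_1+\nu_2+1)!\,(\nu_1-\nu_2)!}{(4\pi)^{6\nu_1+2\nu_2+10}}.
\end{multline*}
Consequently $\mathcal P\ne0$ exactly when both central values are nonzero.
\end{theorem}

\begin{proof}
By the choice of $D$, both triples $(f_1,f_2,h_m)$ satisfy (\ref{sign}). Square Lemma \ref{factor} and apply Proposition \ref{triple} twice. The norms of $f_1,f_2$ cancel, and the identity holds with
$$c=\binom{2\nu_2}{\alpha_1}^2\frac{C_1C_2}{4\pi^4}\prod_{p\mid N}(2p)^2,$$
where $C_m$ is the number (\ref{C}) for $(a_1,a_2,\nu_m)$. As $a_1+a_2=\nu_1$,
\begin{align*}
C_1&=\frac{(2\nu_1+1)!\,(k_1-2)!\,(k_2-2)!}{(4\pi)^{4\nu_1+3}},\\
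C_2&=\frac{(\nu_1+\nu_2+1)!\,(\nu_1-\nu_2)!\,\alpha_1!\,\alpha_2!}{(4\pi)^{2\nu_1+2\nu_2+3}}.
\end{align*}
This gives the stated value of $c$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[a)] The case $h_1=h_2$ is included, and the assumption of \cite{BFS} that $\nu_1-\nu_2$ is even was not used.
\item[b)] If the central value formula is taken as known, as it is in \cite{BFS}, the proof of the theorem reduces to Lemmas \ref{kernel} and \ref{factor}. Lemmas \ref{global}--\ref{local} replace the appeal to \cite{BS3}.
\item[c)] The constants can be checked in weight $2$ and prime level. There Proposition \ref{triple} reads
$$\frac{4\pi N\,L(\frac12)}{\prod_r8\pi^2\langle f_r,f_r\rangle}=\frac12\,I(f_1,f_2,f_3)^2.$$
This agrees with \cite[Corollary 11.3]{GK}, where the unit groups are counted by $w_i=e_i/2$ and the normalized eigenvectors have coordinates $\phi_f(i)/(\sqrt2\,w_i)$.
\end{itemize}
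\end{remark}

\end{document}
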